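# A short proof that the spectral function of a geometric stable process is differentiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuchida proved that the bottom of the spectrum of $\log(1+(-\Delta)^{\alpha/2})-\theta\mu$ on $\mathbb R^d$ is differentiable in $\theta$ when $\alpha<d\le2\alpha$ and $\mu$ is Green-tight. We give a short variational proof. It uses no ground state, Green function estimate, $h$-transform, compact embedding theorem or perturbation theory. It applies to all $d\le 2\alpha$ and to a larger class of measures. We also derive the associated large deviation principle directly.

## 1. Results and earlier work

Let $0<\alpha\le2$ and $\psi(\xi)=\log(1+|\xi|^\alpha)$. The geometric stable process $X$ is the Lévy process on $\mathbb R^d$ with exponent $\psi$. Its Dirichlet form is
$$
\mathcal E(f,g)=\int\psi\,\hat f\,\overline{\hat g}\,d\xi,\qquad \mathcal F=\{f\in L^2(dx):\mathcal E(f,f)<\infty\},
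$$
where the Fourier transform is unitary. We write $\mathcal E(f)=\mathcal E(f,f)$, $\|f\|=\|f\|_{L^2(dx)}$ and $\mu(f)=\int f\,d\mu$. The space $\mathcal F$ is a Hilbert space with $\|f\|_{\mathcal F}^2=\mathcal E(f)+\|f\|^2$, and $C_c^\infty$ is dense in it.

Elements of $\mathcal F$ are real-valued and are taken quasi-continuous. Smooth measures are positive and charge no set of zero capacity. Hence an a.e. inequality between elements of $\mathcal F$ also holds a.e. for every smooth measure [FOT, Chapter 2].

Let $p_t$ be the density of $X_t-X_0$. Put $G_\beta=\int_0^\infty e^{-\beta t}p_t\,dt$ and $G_\beta\nu=G_\beta*\nu$. Throughout, $\mu$ is a smooth measure satisfying the following Green-tightness condition.

> **(GT)** For every $\varepsilon>0$ there are a Borel set $K$ with $\mu(K)<\infty$ and a number $\delta>0$ such that $\|G_1(1_{K^c\cup B}\,\mu)\|_\infty\le\varepsilon$ for all Borel $B\subset K$ with $\mu(B)<\delta$.

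Here $\|\cdot\|_\infty$ is the supremum over all points. The *spectral function* is
$$
C(\theta)=\sup\{\theta\mu(f^2)-\mathcal E(f): f\in\mathcal F,\ \|f\|=1\},\qquad\theta\in\mathbb R.
$$

**Theorem 1.** *If $d\le2\alpha$ and $\mu$ satisfies (GT), then $C$ is continuously differentiable on $\mathbb R$.*

**Theorem 2.** *Under the same assumptions, let $A$ be the positive continuous additive functional of $X$ with Revuz measure $\mu$. For all $x\in\mathbb R^d$ and $\theta\in\mathbb R$,*
$$
\lim_{t\to\infty}t^{-1}\log\mathbb E_x\,e^{\theta A_t}=C(\theta).
$$
*Under each $\mathbb P_x$, $A_t/t$ satisfies the large deviation principle with speed $t$ and rate function $I(a)=\sup_\theta\{a\theta-C(\theta)\}$.*

### Earlier work

Tsuchida [Ts, Theorems 4.7, 5.6 and 5.7] proved these statements for $\alpha<d\le2\alpha$ and $\mu$ in Chen's class $\mathcal K_\infty$ [Ch]. His main result, Theorem 4.7, is the differentiability. It is phrased for the class $\mathcal S_\infty\subset\mathcal K_\infty$, which he shows to equal $\mathcal K_\infty$. The class $\mathcal K_\infty$ is defined by (GT) with $G_0$ in place of $G_1$. Since $G_1\le G_0$, Theorem 1 contains his main theorem in full.

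His proof is the only earlier one I know. It follows the method developed by Takeda [Ta1] for Brownian motion and by Takeda and Tsuchida [TT] for stable processes, and has four parts.

1. Above the critical coupling $\theta_c$, analytic perturbation theory is applied to an isolated eigenvalue.
2. At $\theta_c$, a bounded, continuous, positive ground state $h$ is constructed using [Ta2].
3. The Green function asymptotics and Harnack inequality of [SSV], a 3G inequality and the conditional gauge theorem give $h(x)\asymp|x|^{\alpha-d}$ at infinity. Thus $h\notin L^2$.
4. Harris recurrence of the $h$-transformed process, Oshima's inequality and two compact embeddings identify the limit of the eigenfunctions as $\theta\downarrow\theta_c$.

Related results include general compact embedding theorems [Ta2, CT, KM], a general large deviation theorem for additive functionals [CT], and precise threshold asymptotics for stable processes [Wa].

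### What is new

The contribution is the proof in Section 3, which replaces all four parts. A corner of $C$ at $\theta$ would require near-maximizers just to the left and just to the right of $\theta$ to stay apart. We show directly that they do not. If $C(\theta)=0$, we test against a wide Gaussian. If $C(\theta)>0$, we split their difference into positive and negative parts. The only compactness used is weak compactness of bounded sets in a Hilbert space. The three standard facts that we need are stated in Section 2 and proved in the appendix.

The hypotheses are also weaker than in [Ts]. Transience is not needed. Moreover, (GT) holds for $\mu=V\,dx$ whenever $V\ge0$ is bounded and tends to $0$ at infinity. To see this, take for $K$ a large ball and use
$$
G_1(1_B\mu)\le N\mu(B)+\|V\|_\infty\int_{\{G_1>N\}}G_1\,dx
$$
with $N$ large. For $d>\alpha$, the example $V=(1+|x|)^{-\alpha}$ is not in $\mathcal K_\infty$. Indeed $G_0(x)\asymp|x|^{\alpha-d}$ at infinity [SSV], so $G_0\mu\equiv\infty$, whereas measures in $\mathcal K_\infty$ have bounded potentials [Ch].

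The individual devices are classical. The lemma below is a Vitali-type argument, and Step 1 follows the idea of Šmulian's differentiability criterion. Step 2 is the rescaled test function method for Liouville theorems (see [MP]); the relevance of $L^2$ solutions at a threshold goes back to Simon [Si]. Step 3 is an approximate form of the Perron–Frobenius uniqueness argument (see [LL, Chapter 11]).

## 2. Three standard facts

**(F1) Jump representation.** There is an even function $J$, bounded below by a positive constant on every bounded set, such that
$$
\mathcal E(f)=\tfrac12\iint(f(x)-f(y))^2J(x-y)\,dx\,dy,\qquad f\in L^2 .
$$
It follows that $\mathcal E(|f|)\le\mathcal E(f)$. Expanding the square with $f=f^+-f^-$ gives
$$
\mathcal E(f)=\mathcal E(f^+)+\mathcal E(f^-)+2\iint f^+(x)f^-(y)J(x-y)\,dx\,dy. \tag{1}
$$

**(F2) The Stollmann–Voigt inequality [SV].** If $\beta>0$, $\nu$ is smooth and $G_\beta\nu$ is bounded, then
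$$
\nu(f^2)\le\|G_\beta\nu\|_\infty\,\big(\mathcal E(f)+\beta\|f\|^2\big),\qquad f\in\mathcal F.
$$

**(F3) The Kato property [Ch].** Condition (GT) implies $\|G_\beta\mu\|_\infty\to0$ as $\beta\to\infty$.

By (F2) and (F3), for each $\varepsilon>0$ there is $M_\varepsilon<\infty$ with
$$
\mu(f^2)\le\varepsilon\,\mathcal E(f)+M_\varepsilon\|f\|^2,\qquad f\in\mathcal F. \tag{2}
$$
In particular $C$ is finite. It is convex, being a supremum of affine functions.

## 3. Proof of Theorem 1

**Lemma.** *If $(f_n)$ is bounded in $\mathcal F$ and $f_n\to0$ in $L^1_{\rm loc}(dx)$, then $\mu(f_n^2)\to0$.*

*Proof.* Replacing $f_n$ by $|f_n|$, we may assume $f_n\ge0$. Every weak cluster point of $(f_n)$ in $\mathcal F$ is zero, so $f_n\to0$ weakly. Given $\varepsilon>0$, take $K$ and $\delta$ from (GT). The functional $f\mapsto\int_Kf\,d\mu$ is continuous on $\mathcal F$ by (2), so $\int_Kf_n\,d\mu\to0$. Hence $B_n=K\cap\{f_n>1\}$ has $\mu(B_n)<\delta$ for large $n$. Use (F2) on $K^c\cup B_n$, and $f_n^2\le f_n$ on $K\setminus B_n$, to get
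$$
\mu(f_n^2)\le\varepsilon\|f_n\|_{\mathcal F}^2+\int_Kf_n\,d\mu .
$$
Let $n\to\infty$ and then $\varepsilon\to0$. ∎

We shall use the Gaussians
$$
\phi_R(x)=e^{-|x|^2/(2R^2)},\qquad \hat\phi_R(\xi)=R^de^{-R^2|\xi|^2/2}.
$$
As $R\to\infty$, the unit vectors $\phi_R/\|\phi_R\|$ tend to $0$ uniformly. Their energy is $O(R^{-\alpha})$, because $\psi(\xi)\le|\xi|^\alpha$. The lemma therefore shows that $C\ge0$.

Fix $\theta\in\mathbb R$. A differentiable convex function is $C^1$, so it suffices to prove that the one-sided derivatives $C'_-(\theta)\le C'_+(\theta)$ are equal. By the definition of $C$, the quadratic form
$$
Q(f)=\mathcal E(f)-\theta\mu(f^2)+C(\theta)\|f\|^2
$$
is nonnegative on $\mathcal F$. By (2), its bilinear form $Q(f,g)$ is continuous.

### Step 1. Near-maximizers on the two sides of $\theta$

Since $\mathcal E(|f|)\le\mathcal E(f)$, we can choose $u_n,v_n\ge0$ in $\mathcal F$ with $\|u_n\|=\|v_n\|=1$ and
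$$
\begin{aligned}
C(\theta+\tfrac1n)&\le(\theta+\tfrac1n)\,\mu(u_n^2)-\mathcal E(u_n)+n^{-2},\\
C(\theta-\tfrac1n)&\le(\theta-\tfrac1n)\,\mu(v_n^2)-\mathcal E(v_n)+n^{-2}.
\end{aligned}
$$
By (2) and $C\ge0$, both sequences are bounded in $\mathcal F$, and hence in $L^2(\mu)$. Add the two inequalities, subtract $2C(\theta)$ and multiply by $n$. By convexity,
$$
\big(C'_+(\theta)-C'_-(\theta)\big)+nQ(u_n)+nQ(v_n)\le\mu(u_n^2)-\mu(v_n^2)+\tfrac2n. \tag{3}
$$
The three terms on the left are nonnegative and the right side is bounded. Thus $Q(u_n)\to0$ and $Q(v_n)\to0$.

Put $w_n=u_n-v_n$. **It suffices to show that $w_n\to0$ in $L^1_{\rm loc}(dx)$ along a subsequence.** Indeed, the lemma then gives
$$
|\mu(u_n^2)-\mu(v_n^2)|^2\le\mu(w_n^2)\,\mu\big((u_n+v_n)^2\big)\to0
$$
along that subsequence, and (3) gives $C'_+(\theta)=C'_-(\theta)$.

### Step 2. The case $C(\theta)=0$

Let $u$ be a weak cluster point of $(u_n)$ in $\mathcal F$. Then $u\ge0$. For every $g\in\mathcal F$ we have $Q(u_n,g)^2\le Q(u_n)Q(g)\to0$, so $Q(u,g)=0$. That is,
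$$
\mathcal E(u,g)=\theta\mu(ug),\qquad g\in\mathcal F. \tag{4}
$$
Take $g=\phi_R$. By $\psi(\xi)\le|\xi|^\alpha$ and the Cauchy–Schwarz inequality,
$$
|\theta\mu(u\phi_R)|^2
\le\Big(\int|\hat u|\,|\xi|^\alpha R^de^{-R^2|\xi|^2/2}\,d\xi\Big)^2
\le c_{d,\alpha}\,R^{d-2\alpha}\int|\hat u|^2e^{-R^2|\xi|^2/2}\,d\xi .
$$
Since $d\le2\alpha$ and $u\in L^2$, the right side tends to $0$ as $R\to\infty$, by dominated convergence. The left side is nondecreasing in $R$, so it is zero. Hence $\theta u=0$ $\mu$-a.e. Now (4) with $g=u$ gives $\mathcal E(u)=0$, and so $u=0$ because $\psi>0$ a.e.

Thus $u_n\to0$ weakly. Since $u_n\ge0$, this implies $u_n\to0$ in $L^1_{\rm loc}$. The same argument applies to $v_n$, so $w_n\to0$ in $L^1_{\rm loc}$.

### Step 3. The case $C(\theta)>0$

By (1),
$$
Q(w_n^+)+Q(w_n^-)+2\iint w_n^+(x)w_n^-(y)J(x-y)\,dx\,dy=Q(w_n)\le2Q(u_n)+2Q(v_n)\to0 .
$$
The three terms on the left are nonnegative, so each tends to $0$. By the lower bound on $J$,
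$$
\int_Dw_n^+\,dx\cdot\int_Dw_n^-\,dx\to0\qquad\text{for every ball }D .
$$
If $w_n^+$ does not tend to $0$ in $L^1_{\rm loc}$, then $\int_{D_0}w_n^+\,dx$ stays away from $0$ along a subsequence, for some ball $D_0$. Along that subsequence, $\int_Dw_n^-\,dx\to0$ for every ball $D\supset D_0$.

So, after passing to a subsequence, one of the sequences $(w_n^+)$, $(w_n^-)$ tends to $0$ in $L^1_{\rm loc}$. Call it $(z_n)$. It is bounded in $\mathcal F$ by (1), and the lemma gives
$$
C(\theta)\|z_n\|^2\le Q(z_n)+\theta\mu(z_n^2)\to0 .
$$
Finally, $|w_n|\le u_n+v_n$ and $\int(w_n^+-w_n^-)(u_n+v_n)\,dx=\|u_n\|^2-\|v_n\|^2=0$. Therefore
$$
\|w_n\|^2\le\int(w_n^++w_n^-)(u_n+v_n)\,dx=2\int z_n(u_n+v_n)\,dx\le4\|z_n\|\to0 .
$$
This proves Theorem 1. ∎

## 4. Proof of Theorem 2

In [Ts], this application uses an $L^p$-independence theorem and ground states on balls. Neither is needed.

We use the following basic properties of the additive functional of a measure satisfying (F3); see [FOT, §5.1] and [ABM].

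- For every $x$, $\ \mathbb E_xA_t=\int_0^t(p_s*\mu)(x)\,ds$.
- For all $b,t>0$, $\ \sup_x\mathbb E_xe^{bA_t}<\infty$ (Khas'minskii's lemma).
- The operators $T_tf(x)=\mathbb E_x[e^{\theta A_t}f(X_t)]$ form the self-adjoint semigroup on $L^2$ associated with the closed form $\mathcal E(f)-\theta\mu(f^2)$ on $\mathcal F$ (the Feynman–Kac formula). In particular, $\|T_t\|_{L^2\to L^2}=e^{tC(\theta)}$.

**Lower bound for $\theta\ge0$.** Fix $x$, and let $g\in C_c^\infty$ with $\|g\|=1$. The density $p_1$ has a positive lower bound on every bounded set (see the appendix). So $|g|\le c\min\{1,p_1(x-\cdot)\}$ for some $c$. The Markov property, followed by Jensen's inequality for the spectral measure of $g$, gives
$$
\mathbb E_xe^{\theta A_{t+1}}\ge\int p_1(x-y)\,T_t1(y)\,dy\ge c^{-2}\langle g,T_tg\rangle\ge c^{-2}e^{t(\theta\mu(g^2)-\mathcal E(g))}.
$$
Since $C_c^\infty$ is dense in $\mathcal F$, we get $\liminf_{t\to\infty} t^{-1}\log\mathbb E_xe^{\theta A_t}\ge C(\theta)$.

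**Upper bound for $\theta\ge0$.** Put $T=T_3$. The density $p_3$ is bounded, because $(1+|\xi|^\alpha)^{-3}$ is integrable when $d\le2\alpha$. By the Cauchy–Schwarz inequality,
$$
|Tf(x)|^2\le\mathbb E_x[e^{2\theta A_3}]\,\|p_3\|_\infty\|f\|^2 .
$$
Thus $T$ maps $L^2$ boundedly into the bounded functions. For each bounded $f\in L^2$ it follows that
$$
\|T^kf\|_\infty\le c_f\,e^{3kC(\theta)},\qquad k\ge0. \tag{5}
$$

For $a\ge0$ we have $e^{\theta a}-1\le\theta\sqrt a\,e^{(\theta+1)a}$. Another use of Cauchy–Schwarz gives $T1(x)\le1+c\,(\mathbb E_xA_3)^{1/2}$, with $c$ independent of $x$. Given $\varepsilon>0$, take $K$ from (GT). Then
$$
\mathbb E_xA_3\le e^3\varepsilon+m(x),\qquad m=\int_0^3p_s*(1_K\mu)\,ds .
$$
The function $m$ is bounded, and $\int m\,dx=3\mu(K)<\infty$. Hence
$$
T1\le\rho+f,\qquad\text{where }\rho=1+c\sqrt{e^3\varepsilon},\quad f=c\sqrt m,
$$
and $f$ is bounded and in $L^2$. Iterate $T^{k+1}1\le\rho\,T^k1+T^kf$, and use (5) and $C(\theta)\ge0$:
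$$
T^n1\le\rho^n\Big(1+\sum_{k<n}T^kf\Big)\le\rho^n\big(1+c_f\,n\,e^{3nC(\theta)}\big).
$$
Since $A_t$ is nondecreasing, $\limsup_{t\to\infty} t^{-1}\log\mathbb E_xe^{\theta A_t}\le C(\theta)+\frac13\log\rho$. Now let $\varepsilon\to0$.

**The case $\theta<0$.** Since $C\ge0$, its definition shows that $C=0$ on $(-\infty,0]$. So $C'(0)=0$ by Theorem 1. Jensen's inequality and the upper bound give $\limsup_{t\to\infty}\mathbb E_xA_t/t\le C(\eta)/\eta$ for every $\eta>0$. Hence $\mathbb E_xA_t=o(t)$. By Jensen's inequality again,
$$
0\ge t^{-1}\log\mathbb E_xe^{\theta A_t}\ge\theta\,\mathbb E_xA_t/t\to0=C(\theta).
$$

This proves the limit formula. The Gärtner–Ellis theorem [DZ, Theorem 2.3.6] states that if this limit is finite and differentiable on $\mathbb R$, then $A_t/t$ satisfies the large deviation principle with its Legendre transform as rate function. Theorem 1 supplies the differentiability. ∎

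## Appendix. Proofs of (F1)–(F3)

These facts are known. The proofs are included so that Theorem 1 can be checked without other sources.

Let $q_s$ be the stable density with characteristic function $e^{-s|\xi|^\alpha}$. It is a mixture of centred isotropic Gaussian densities. The identities
$$
(1+r)^{-t}=\frac1{\Gamma(t)}\int_0^\infty e^{-sr}s^{t-1}e^{-s}\,ds,\qquad
\log(1+r)=\int_0^\infty(1-e^{-sr})\,e^{-s}\,\frac{ds}s
$$
give
$$
p_t=\frac1{\Gamma(t)}\int_0^\infty q_s\,s^{t-1}e^{-s}\,ds,\qquad
\psi(\xi)=\int(1-\cos\xi\cdot z)\,J(z)\,dz,\quad J=\int_0^\infty q_s\,e^{-s}\,\frac{ds}s .
$$
Thus $p_t$, $G_\beta$ and $J$ are Gaussian mixtures. They are strictly positive and radially nonincreasing, and $p_s*p_t=p_{s+t}$ holds pointwise.

**Proof of (F1).** Integrate the Plancherel identity
$$
\|f(\cdot+z)-f\|^2=2\int(1-\cos\xi\cdot z)\,|\hat f(\xi)|^2\,d\xi
$$
against $\frac12J(z)\,dz$. ∎

**Proof of (F2).** The measure $\nu$ is finite on compact sets, since $G_\beta\nu(0)<\infty$. The integrable kernel $k=\int_0^\infty(\pi t)^{-1/2}e^{-\beta t}p_t\,dt$ has Fourier multiplier $(\beta+\psi)^{-1/2}$ and satisfies $k*k=G_\beta$. So each $f\in C_c^\infty$ equals $k*g$, where $g$ is bounded and continuous and $\|g\|^2=\mathcal E(f)+\beta\|f\|^2$. By Tonelli's theorem and Cauchy–Schwarz,
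$$
\nu(f^2)\le\int|g|\cdot\big(k*(|f|\nu)\big)\,dx\le\|g\|\Big(\iint G_\beta(x-y)\,|f(x)f(y)|\,\nu(dx)\,\nu(dy)\Big)^{1/2}.
$$
Since $2|f(x)f(y)|\le f(x)^2+f(y)^2$, the double integral is at most $\|G_\beta\nu\|_\infty\,\nu(f^2)$. This proves (F2) on $C_c^\infty$. Every $f\in\mathcal F$ is a limit of such functions both in $\mathcal F$ and quasi-everywhere, so Fatou's lemma gives the general case. ∎

**Proof of (F3).** Since $\int(1+\psi)^{-1}d\xi=\infty$, point evaluations are unbounded for the norm of $\mathcal F$. So points have zero capacity and $\mu$ has no atoms.

Given $\varepsilon>0$, take $K$ and $\delta$ from (GT). As $1_K\mu$ is finite and atomless, there is $r>0$ such that $\mu(K\cap D)<\delta$ for every ball $D$ of radius $r$. Let $\omega_r$ be the volume of such a ball. Since $G_\beta$ is radially nonincreasing with integral $1/\beta$, we have $G_\beta(z)\le1/(\beta\omega_r)$ for $|z|\ge r$. Apply (GT) with $B=\{y\in K:|y-x|<r\}$. For $\beta\ge1$ and all $x$, this gives
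$$
G_\beta\mu(x)\le\varepsilon+\frac{\mu(K)}{\beta\,\omega_r}.
$$
Let $\beta\to\infty$ and then $\varepsilon\to0$. ∎
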